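# Stable islands in a billiard model for three interacting particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The self-bound three-body billiard of Papenbrock and Prosen has been regarded as ergodic on numerical grounds. We prove that it is not. At zero angular momentum, infinitely many periodic orbits inside the collinear manifold are accumulated by KAM tori of positive measure. These orbits alternate between the two known marginally stable families. In the quantum system, a finite fraction of approximate eigenstates remains concentrated at the collinear manifold in the semiclassical limit.

---

Convex billiards in more than two dimensions are a delicate testing ground for chaos. The defocusing mechanism of the stadium [1] survives in some of them [2], while others contain stable orbits [3]. A physical example is Papenbrock's model of a self-bound system, in which particles move freely as long as no pair distance exceeds $a$ [4].

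Papenbrock and Prosen [5] studied three such particles in the plane at angular momentum $L=0$. Their numerical results suggested ergodicity, but they left open whether stable orbits exist. Among the collinear periodic orbits they examined, only a bouncing-ball family and a parabolic-elliptic family were not unstable. The latter causes scars, which appeared to fade at high energy. The follow-up study [6] is also numerical. Closest to the present work, Gilbert and Sanders [7] found, for cylinders cut by planes, that nonlinear terms can confine the motion along a parabolic-elliptic family. We use this mechanism and make it rigorous for the case at hand.

This letter proves two results.

**(I)** *At $L=0$ the three-body billiard has infinitely many collinear periodic orbits with the following property: every neighborhood of the orbit contains an invariant set of positive Liouville measure that consists of KAM tori. Each of these islands persists for sufficiently small $|L|$. In particular, the billiard is not ergodic, and all Lyapunov exponents vanish on a set of positive measure.*

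**(II)** *Let $\Omega_\gamma$ be the set of configurations within distance $\gamma\in(0,1)$ of a collinear one. There is a constant $C=C(\gamma)>0$ such that, for every $\delta>0$ and all large $k$, there are at least $Ck^3$ orthonormal states with $L=0$ and two properties. Each is a superposition of eigenstates with wave numbers in one subinterval of $[k/2,2k]$ of length at most $\delta$. Each has probability at least $1-\gamma$ in $\Omega_\gamma$.*

The sector $L=0$ has only $O(k^3)$ levels below $2k$, so (II) concerns a finite fraction of all states.

We first solve the linearized motion near the collinear manifold and derive a criterion for islands. We then construct long orbits that satisfy it, and finally turn to the quantum system.

We put the center of mass at rest and choose $a=\sqrt2$. Let $x\in\mathbb R^2$ collect the first Cartesian components of the Jacobi vectors $(\vec r_1-\vec r_2)/\sqrt2$ and $(\vec r_1+\vec r_2-2\vec r_3)/\sqrt6$. Let $y\in\mathbb R^2$ collect the second components. The billiard is

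$$(e\cdot x)^2+(e\cdot y)^2\le1, \tag{1}$$

where $e$ runs over the six unit vectors at multiples of $60^\circ$. The velocities $v=\dot x$ and $w=\dot y$ obey $v^2+w^2=1$, and $L=x\cdot w-y\cdot v$. States related by a rotation of the physical plane are identified. The collinear manifold $y=w=0$ is the billiard in a regular hexagon.

We unfold the motion. After a collision with the wall $e\cdot x>0$, we apply to $x,y,v,w$ the reflection that reverses $e$, which is a symmetry of (1). To first order in $(y,w)$, the collision then leaves $v$ unchanged and gives

$$x'=x-2e,\qquad y'=y-2(e\cdot y)e,\qquad w'=w-2(e\cdot w)e+2(e\cdot v)(e\cdot y)e. \tag{2}$$

Let $\nu$ be a unit normal to $v$ and write $x=b\nu+tv$. Every transverse perturbation with $L=0$ has a unique representation

$$(y,w)=\lambda\,(x,v)+\big(bq\,v+(u+tq)\nu,\;q\nu\big).$$

The first term is a rotation. It is preserved by (2) and can be dropped. The canonical pair $(u,q)$ is constant between collisions.

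At a collision write $e=cv+\sigma\nu$, with $c=\cos\theta$, $\sigma=\sin\theta$ and $c\sigma\ne0$. Define $U=u+2bq\cot2\theta$. From $b\sigma+tc=1$ one finds $e\cdot y=\sigma U+\sigma q/c$, and hence $w'=q\nu+2c\sigma Ue$. Therefore

$$b'=b-2\sigma,\qquad t'=t-2c,\qquad \lambda'=2c^2\sigma U,\qquad q'=q+2c\sigma^2U,$$

$$u'=y'\cdot\nu-\lambda'b'-t'q'=u+\frac{2q\cos2\theta}{c}-2\sigma b'U\cos2\theta .$$

It follows that $u'+2b'q'\cot2\theta=U$. Thus the transverse motion is exactly a sequence of thin lenses and drifts,

$$q\to q+2\cos\theta\sin^2\theta\;U,\qquad U\to U+2b\,(\cot2\theta_{\rm next}-\cot2\theta)\,q . \tag{3}$$

Collinear periodic orbits that avoid the vertices come in families labeled by $b$. Let $\ell$ be the period of the unfolded motion and $M(b)$ the transverse monodromy matrix. We use the following criterion.

*Suppose that $\operatorname{tr}M=2\cos\alpha(b)$ with $0<\alpha<\pi$ and $M_{12}>0$ near $b_*$. Suppose also that $\alpha'(b_*)=0$ and $\alpha''(b_*)>0$. Then the orbit $b_*$ has the properties stated in (I).*

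To prove it, let $v_0$ be the direction of the family and $\nu$ its normal. Take a section $x\cdot v_0=\text{const}$ between two collisions, and fix the rotation by $w\cdot v_0=0$. The energy and $L$ determine $v\cdot v_0$ and $y\cdot v_0$. The remaining variables are the canonical pairs $(b,\eta)=(x\cdot\nu,v\cdot\nu)$ and $\xi=(y\cdot\nu,w\cdot\nu)$.

The unfolded return map $F$ is symplectic and real analytic in these variables and in $L$. At $L=0$ it commutes with $\xi\to-\xi$. On $\xi=0$ it is the shear $(b,\eta)\to(b+\ell\eta/\sqrt{1-\eta^2},\eta)$.

Let $R(\alpha)$ be the rotation generated in time $\alpha$ by $J=\xi^2/2$. Since $M_{12}>0$, a matrix in $SL(2,\mathbb R)$ that depends analytically on $b$ conjugates $M(b)$ to $R(\alpha(b))$. This change of $\xi$ becomes canonical when $\eta$ is shifted by a quadratic form in $\xi$. In the new variables $F$ reads

$$\begin{aligned}
b_1&=b+\ell\eta+O(\eta^2+|\xi|^2),\\
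\eta_1&=\eta-\alpha'(b)J+O(|\eta||\xi|^2+|\xi|^4),\\
\xi_1&=R(\alpha(b))\,\xi+O(|\eta||\xi|+|\xi|^3).
\end{aligned} \tag{4}$$

The term $-\alpha'J$ is forced by symplecticity. Indeed, let $F_2(b,\xi)$ be the quadratic term in $\eta_1$, and pull the symplectic form back to $\eta=0$. The part linear in $\xi$ is $d_\xi(F_2+\alpha'J)\wedge db$, and it must vanish.

Now measure $b-b_*$, $\eta$ and $\xi$ in units of $\varepsilon^{1/2}$, $\varepsilon^{3/2}$ and $\varepsilon$. This only multiplies the symplectic form by a constant. On any fixed complex ball, (4) becomes

$$F=R(\alpha_*)\circ\phi^{\varepsilon}+O(\varepsilon^{3/2}),$$

where $\alpha_*=\alpha(b_*)$ and $\phi^t$ is the flow of

$$H_{\rm eff}=\tfrac12\ell\eta^2+\tfrac12\alpha''(b_*)\,J\,b^2 .$$

The rotation is an isometry and commutes with $\phi^t$. For $\varepsilon=1/m$, Gronwall's inequality therefore shows that the first $m$ iterates stay bounded and that

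$$F^m=R(m\alpha_*)\circ\phi^1+O(m^{-1/2}).$$

Choose $m\to\infty$ with $m\alpha_*\to0$ modulo $2\pi$. Then $F^m\to\phi^1$. In action variables, $H_{\rm eff}=I\sqrt{\ell\alpha''J}$ for $I,J>0$. Its Hessian determinant is $-\ell\alpha''/(4J)\neq0$.

We apply the KAM theorem for maps [8]. It concerns exact symplectic real-analytic maps that are sufficiently close, on a fixed complex neighborhood, to the time-one map of an integrable Hamiltonian with nondegenerate Hessian. Such a map has quasiperiodic Lagrangian tori that fill a closed set of positive measure.

Our map $F^m$ is exact because it is symplectic on a ball. The theorem thus applies for large $m$ in the chosen sequence. For each such $m$ it also applies for small $|L|$. The images of the tori under the flow and under the finite symmetry group form an invariant set of positive measure. For large $m$ this set lies arbitrarily close to the periodic orbit and its symmetric copies. The tangent map grows at most linearly on each torus, so the Lyapunov exponents vanish there. This proves the criterion.

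We next construct families that satisfy the criterion. Let $e_-$, $e_0=e_-+e_+$ and $e_+$ be three consecutive wall normals. For a large integer $n$ put

$$N=3n+\tfrac32,\qquad h=1/N,\qquad \Gamma=N^2+N+1,\qquad v=\frac{(N+1)e_-+Ne_+}{\sqrt\Gamma}.$$

Orient $\nu$ so that $e_+\cdot\nu>0$, and write $b=\sqrt{3/\Gamma}\,B$. The vertices next to the wall $e_0$ have $B=(N+2)/3$ and $B=-(N-1)/3$. The three walls that can be hit have the following data. The last column will be used in a moment.

| wall | hit if | $2\sqrt\Gamma\,c$ | $2\sqrt{\Gamma/3}\,\sigma$ | new $B$ | lens strength |
|---|---|---|---|---|---|
| $e_+$ | $B>n+\frac76$ | $N-1$ | $N+1$ | $B-N-1$ | $g_+=\frac{N+1}{N+2}$ |
| $e_0$ | in between | $2N+1$ | $1$ | $B-1$ | $g_0=\frac{2N+1}{(N^2-1)(N+2)}$ |
| $e_-$ | $B<-n-\frac16$ | $N+2$ | $-N$ | $B+N$ | $g_-=\frac{N^2}{N^2-1}$ |

Start from $B=-n-\frac12+s$ with $|s|<\frac16$. The table gives the itinerary

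$$(e_-e_+)^ne_-,\qquad e_0^{\,2n+2},\qquad (e_-e_+)^ne_-,\qquad e_0^{\,2n+1}. \tag{5}$$

After these four runs, $B-s$ equals $n+1$, $-n-1$, $n+\frac12$ and $-n-\frac12$, respectively. The orbit therefore closes without meeting a vertex. For large $n$, the runs of $e_0$ follow the bouncing-ball family of Ref. [5]. The other two runs drift across the parabolic-elliptic family.

Put $q=\frac34(N^2-1)(N+2)\Gamma^{-3/2}\,p$. In the variables $(U,p)$, the steps (3) are the matrices

$$K(g)=\begin{pmatrix}1&0\\ g&1\end{pmatrix},\qquad D(d)=\begin{pmatrix}1&d\\0&1\end{pmatrix},$$

with $g$ as in the table. The drift lengths follow from $\cot2\theta'-\cot2\theta=\sin(2\theta-2\theta')/(\sin2\theta\sin2\theta')$. One finds

- $d=-3|B|/N$ between $e_-$ and $e_+$;
- $d=3|B|(N^2-1)/[N(2N+1)]$ between $e_-$ and $e_0$;
- $d=0$ between two collisions with $e_0$.

A pair $e_-e_+$ that starts at $B=-NX$ therefore has the matrix

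$$A(X,h)=D(-3X-3h)\,K(g_+)\,D(3X-3)\,K(g_-).$$

The first and third runs in (5) have the matrices $T(-s)$ and $T(\frac12-s)$, where

$$T(r)=K(g_-)\,A(X_{n-1},h)\cdots A(X_0,h),\qquad X_j=\tfrac13+(r+j)h .$$

Note that $X_n=\frac23+(r-\frac12)h$.

The central fact concerns the variables $(U,Np)$. *For every real $\tau$ there is a sequence $n\to\infty$ along which, in these variables,*

$$T(r)\to\pm K\big(\tau+3(r-\tfrac14)^2\big), \tag{6}$$

*uniformly for complex $r$ in bounded sets.* We first deduce (I) from (6).

In the same variables, each run of $e_0$, together with its two adjacent drifts, converges to

$$Z=D(\tfrac12)K(\tfrac43)D(\tfrac12)=\frac13\begin{pmatrix}5&4\\4&5\end{pmatrix}.$$

Hence $M\to ZK(\tau_-)ZK(\tau_+)$ with $\tau_\pm=\tau+3(s\pm\frac14)^2$. This matrix has trace $(10+4\tau_+)(10+4\tau_-)/9-2$ and upper right entry $4(10+4\tau_-)/9$. For $\tau=-5/2$ we obtain

$$\operatorname{tr}M\to-2+16\big(s^2-\tfrac1{16}\big)^2,\qquad M_{12}\to\tfrac{16}3\big(s-\tfrac14\big)^2. \tag{7}$$

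The limiting trace has a nondegenerate maximum $-31/16$ at $s=0$, where $M_{12}\to1/3$. The convergence holds for complex $s$, so the derivatives converge too. For all large $n$ in the sequence, $\alpha$ thus has a nondegenerate minimum near $s=0$, and the criterion applies. Different $n$ give different orbits. This proves (I), given (6).

The proof of (6) has four steps.

(i) *Interpolation by a flow.* Direct multiplication gives

$$-A(X,0)=\begin{pmatrix}9X^2-6X+2&9X^2-9X+3\\ 1-3X&2-3X\end{pmatrix}.$$

Its trace is $2\cos\beta$, where

$$\sin\frac{\beta(X)}2=\frac12\sqrt{(3X-1)(2-3X)}\le\frac14 .$$

Thus $-A(X,0)=\exp G_0$ with $G_0=(\beta/\sin\beta)\,[-A(X,0)-\cos\beta]$. Both $\beta^2$ and $G_0$ are analytic near $[\frac13,\frac23]$, and $(G_0)_{12}>0$ there.

In passing, $A(X,0)$ is the two-bounce monodromy of the parabolic-elliptic family of Ref. [5]. Its rotation angle $\pi+\beta(X)$ has a maximum at the center. This is the wrong sign in $H_{\rm eff}$, which is why long orbits are needed.

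There is a traceless real-analytic matrix $G=G_0+hG_1+\dots+h^4G_4$ such that the propagator of

$$h\,\partial_X(U,p)^T=G(X,h)\,(U,p)^T \tag{8}$$

from $X$ to $X+h$ equals $-A(X,h)+O(h^5)$. To see this, note that the coefficient of $h^j$ in the propagator is $d\exp_{G_0}(G_j)$ plus terms determined by $G_0,\dots,G_{j-1}$. Both sides have unit determinant, and $d\exp_{G_0}$ is invertible because $\beta<\pi$. The $G_j$ are therefore determined recursively.

Put $z=U/\sqrt{G_{12}}$. Then $(z,hz')^T=S(X,h)(U,p)^T$, where $S$ is analytic, lower triangular and unimodular. Moreover $S(\frac13,0)=1$ and $S(\frac23,0)=K(1)$. Equation (8) becomes

$$h^2z''+Q(X,h)\,z=0,\qquad Q(X,0)=\beta(X)^2 .$$

The analytic function $Q$ has simple zeros $X_-=\frac13+r_-h+O(h^2)$ and $X_+=\frac23+r_+h+O(h^2)$. Its slopes there tend to $3$ and $-3$, respectively.

(ii) *Propagation between the turning points.* We use Langer's transformation [9]. On $[X_-,\frac12]$ define $\frac23\zeta^{3/2}=\int_{X_-}^X\sqrt Q\,dX$, $\omega=h^{-2/3}\zeta$ and $z=(\zeta')^{-1/2}W(\omega)$. Then

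$$\ddot W+\omega W=h^{4/3}\psi W$$

with bounded $\psi$. For $\psi=0$, the solutions with initial data $(1,0)$ and $(0,1)$ are Airy functions with asymptotic forms

$$f_i=\kappa_i\,\omega^{-1/4}\big[\cos(\tfrac23\omega^{3/2}-\varphi_i)+O(\omega^{-3/2})\big].$$

Here $\varphi_1=\pi/12$, $\varphi_2=5\pi/12$ and $\kappa_1\kappa_2=2/\sqrt3$. By variation of constants, $\psi$ changes the coefficients of $f_1,f_2$ by a relative amount of order

$$h^{4/3}\int_0^{O(h^{-2/3})}(1+\omega)^{-1/2}\,d\omega=O(h).$$

At $X=\frac12$ the two solutions are thus $\kappa_ih^{1/6}Q^{-1/4}[\cos(h^{-1}\int_{X_-}^X\sqrt Q-\varphi_i)+O(h)]$. Their derivatives have the corresponding form, with the same accuracy.

We repeat the construction from $X_+$, with $\omega$ increasing to the left, and take Wronskians at $X=\frac12$. The matrix that maps $(W,\dot W)$ at $X_-$ to $(W,-\dot W)$ at $X_+$ is

$$\begin{pmatrix}\kappa_1\kappa_2\cos\Phi&-\kappa_2^2\sin(\Phi-\frac{5\pi}6)\\ -\kappa_1^2\sin(\Phi-\frac\pi6)&\kappa_1\kappa_2\cos\Phi\end{pmatrix}+O(h), \tag{9}$$

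where

$$\Phi=\frac1h\int_{X_-}^{X_+}\sqrt Q\,dX=\Theta N+\Phi_0+O(h).$$

The expansion holds because the integral can be written as a contour integral around both zeros, which is analytic in $h$.

These formulas also bound the interpolation error. On each half of the interval there is a unimodular fundamental matrix of size $O(h^{-1/6})$. All propagators of (8) between points within $O(h)$ of the interval are therefore $O(h^{-2/3})$, and in particular $O(h^{-1})$. Replacing the $n$ factors $-A$ by propagators changes their product by $O(n\,h^5h^{-2})=O(h^2)$. In the variables $(U,Np)$ this error is $O(h)$.

(iii) *Tuning the phase.* Substituting $X=\frac12+\frac16\cos\varphi$ and integrating by parts gives

$$\Theta=\int_{1/3}^{2/3}\beta\,dX=\frac16\int_0^{\pi/2}\frac{\cos^2\varphi\,d\varphi}{\sqrt{1-\frac1{16}\sin^2\varphi}}=\frac{16\,\mathbf E-15\,\mathbf K}{6}.$$

Here $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals of modulus $1/4$. By Chudnovsky's theorem [10], $\mathbf K/\pi$ and $\mathbf E/\pi$ are algebraically independent for every algebraic modulus in $(0,1)$. Hence $3\Theta/\pi$ is irrational.

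Let $\mu$ be the denominator of one of its continued-fraction convergents. Any $\mu$ consecutive multiples of $3\Theta/\pi$ come within $2/\mu$ of every point modulo one. Let $n$ range over $\mu$ consecutive integers starting at $\lceil\mu^{6/5}\rceil$. In this range $N=3\mu^{6/5}(1+o(1))$ and $1/\mu=o(h^{2/3})$. For any prescribed real $\Lambda$ we can therefore find $n\to\infty$ with

$$\Phi=\tfrac\pi6+j\pi+(\Lambda+o(1))\,h^{2/3},\qquad j\in\mathbb Z. \tag{10}$$

We pass to a subsequence on which the parities of $j$ and $n$ are constant.

(iv) *The limit.* At the turning points,

$$z=|\zeta'|^{-1/2}W,\qquad z'=\pm|\zeta'|^{1/2}h^{-2/3}\dot W+c_hW,$$

with the lower sign at $X_+$. Here $|\zeta'|\to3^{1/3}$, and the coefficients $c_h$ converge as $h\to0$. By (9) and (10), the propagator of $(z,z')$ from $X_-$ to $X_+$ tends to

$$(-1)^jK(\text{const}-3^{1/3}\kappa_1^2\Lambda).$$

The two end pieces have length $O(h)$. Along them $z$ is constant in the limit, while $z'$ changes by $-zh^{-2}\int Q\,dX$. The propagators from $X_0$ to $X_-$ and from $X_+$ to $X_n$ thus tend to

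$$K\big(\tfrac32(r-r_-)^2\big)\qquad\text{and}\qquad K\big(\tfrac32(r-\tfrac12-r_+)^2\big).$$

The remaining factors of $T$ are $S(X_0,h)$ and $K(g_-)S(X_n,h)^{-1}$. They are lower triangular, analytic, and equal to $1+O(h)$. After the second component is multiplied by $N$, they tend to lenses whose strengths are affine in $r$.

All these limits are locally uniform in complex $r$. Since lens strengths add, $T(r)\to\pm K(3r^2+c_1r+c_0)$, and $c_0$ can be chosen freely through $\Lambda$.

Finally, $T(\frac12-r)$ consists of the same lenses and drifts as $T(r)$, in reverse order. Reversal exchanges the diagonal entries of such a product and preserves the other two. The polynomial is therefore symmetric under $r\to\frac12-r$, which gives $c_1=-3/2$. This proves (6) and completes the proof of (I).

We now prove (II). The argument follows the known relation between classical ergodicity and near-diagonal matrix elements [11]. Put $\hbar=1/k$ and $\mathcal E=-\hbar\Delta/2$, where $\Delta$ is the Dirichlet Laplacian in (1). Let $\Pi$ project onto $L=0$.

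By (I) there is a compact set $Y$ of interior phase points, of positive measure in the hypersurface $L=0$, with the following properties. Its speeds lie in $[1,1.1]$, its trajectories stay in $\Omega_{\gamma/2}$, and all their collisions are transversal and avoid the edges. The $\sqrt\hbar$-neighborhood $Y_\hbar$ of $Y$ has volume at least $\text{const}\cdot\sqrt\hbar$.

Let $|\Xi\rangle$ be the standard Gaussian coherent state at the phase point $\Xi$, multiplied by a fixed rotation-invariant cutoff that equals one near $Y$. Define

$$\varrho=(2\pi\hbar)^{-4}\int_{Y_\hbar}\Pi|\Xi\rangle\langle\Xi|\Pi\;d\Xi .$$

The resolution of the identity gives $0\le\varrho\le1$. Up to exponentially small terms,

$$\langle\Xi|\Pi|\Xi\rangle=\int_{-\pi}^{\pi}\frac{d\varphi}{2\pi}\,\exp\Big[-\frac{|\Xi|^2(1-\cos\varphi)}{2\hbar}+\frac{iL\sin\varphi}{\hbar}\Big].$$

Since $L=O(\sqrt\hbar)$ on $Y_\hbar$, this is at least $\text{const}\cdot\sqrt\hbar$. Hence $\operatorname{tr}\varrho\ge2Ck^3$, with $C>0$ independent of $\delta$.

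Let $\chi$ be the indicator of the complement of $\Omega_\gamma$, which commutes with $\Pi$. Put $\chi(t)=e^{it\mathcal E}\chi e^{-it\mathcal E}$. For fixed $t$, a coherent state evolves as a Gaussian beam along its transversally reflected ray, with an error $O(\sqrt\hbar)$ in norm [12]. Thus $\langle\Xi|\chi(t)|\Xi\rangle=O(\hbar)$ uniformly on $Y_\hbar$, and

$$\operatorname{tr}\varrho\chi(t)=O(k^{5/2})=o(\operatorname{tr}\varrho).$$

Divide the $\mathcal E$ axis into windows of length $\delta/2$. Let $\bar\chi$ be the part of $\chi$ that is block diagonal with respect to these windows. Averaging $\bar\chi$ over the offset of the grid multiplies the matrix element $\chi_{ij}$ by $\max(0,1-2|\mathcal E_i-\mathcal E_j|/\delta)$. This average equals $\int f(t)\chi(t)\,dt$, where $f$ is a Fejér probability density. By dominated convergence, some offset has $\operatorname{tr}\varrho\bar\chi=o(\operatorname{tr}\varrho)$.

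Diagonalize $\bar\chi$ in each window of the sector $L=0$. This gives orthonormal states $\Psi_i$ with weights $\varrho_i=\langle\Psi_i|\varrho|\Psi_i\rangle\le1$, and

$$\sum_i\varrho_i\,\langle\Psi_i|\chi|\Psi_i\rangle=o\Big(\sum_i\varrho_i\Big).$$

States with $\langle\chi\rangle>\gamma$ therefore carry a vanishing share of the weight. The same is true of windows not contained in the wave number range $[k/2,2k]$, because $\hbar\mathcal E$ has variance $O(\hbar)$ in each coherent state. At least $Ck^3$ states remain. In this range, the wave numbers within one window differ by at most $\delta$. This proves (II).

To summarize, the self-bound three-body billiard is not ergodic at zero angular momentum. Long orbits that alternate between its two marginally stable collinear families are accumulated by KAM tori, and a finite fraction of approximate eigenstates stays at the collinear manifold at all high energies. The proof gives no estimate of the size of the islands, so it does not conflict with their absence from the numerical samples of Ref. [5]. The windows in (II) contain many levels, and we make no claim about individual eigenstates or level spacings. It also remains open whether the chaotic part of phase space at $L=0$ has positive measure.

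---

[1] L. A. Bunimovich, Funct. Anal. Appl. **8**, 254 (1974).

[2] L. A. Bunimovich and G. Del Magno, Commun. Math. Phys. **262**, 17 (2006).

[3] M. P. Wojtkowski, Commun. Math. Phys. **129**, 319 (1990).

[4] T. Papenbrock, "Collective and chaotic motion in self-bound many-body systems", arXiv:chao-dyn/9905007.

[5] T. Papenbrock and T. Prosen, "Quantization of a billiard model for interacting particles", arXiv:chao-dyn/9905008.

[6] T. Papenbrock, "Lyapunov exponents and Kolmogorov-Sinai entropy for a high-dimensional convex billiard", arXiv:chao-dyn/9909009.

[7] T. Gilbert and D. P. Sanders, "Chaos in cylindrical stadium billiards via a generic nonlinear mechanism", arXiv:0908.4243; "Stable and unstable regimes in higher-dimensional convex billiards with cylindrical shape", arXiv:1009.0337.

[8] S. Kuksin and J. Pöschel, in *Seminar on Dynamical Systems* (Birkhäuser, Basel, 1994), p. 96; Z. Shang, J. Dynam. Differential Equations **12**, 357 (2000).

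[9] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, New York, 1974), Chap. 11.

[10] G. V. Chudnovsky, *Contributions to the Theory of Transcendental Numbers* (AMS, Providence, 1984); see also the survey by M. Waldschmidt, "Elliptic functions and transcendence".

[11] S. Zelditch, J. Funct. Anal. **94**, 415 (1990); T. Sunada, in *Progress in Inverse Spectral Geometry* (Birkhäuser, Basel, 1997), p. 175.

[12] J. Ralston, "Gaussian beams and the propagation of singularities", MAA Stud. Math. **23**, 206 (1982).
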